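\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gd}{gd}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
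\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Guay's affine Yangians and cosets of non-rectangular $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ueda constructed a homomorphism from Guay's affine Yangian to the universal enveloping algebra of a non-rectangular $W$-algebra of type $A$. We show that it takes values in the modes of the coset by a smaller $W$-algebra, and that its image is dense there exactly when the level avoids an explicit finite set. The proof rests on a first fundamental theorem of invariant theory, valid at non-generic levels, for an extension of the affine vertex algebra of $\gl(r)$.
\end{abstract}

\section{Introduction}

Finite $W$-algebras of type $A$ are quotients of shifted Yangians \cite{BK}. For affine $W$-algebras, the role of the Yangian is played by Guay's affine Yangian $Y_{\hbar,\ve}(\widehat{\fsl}(n))$ \cite{Gu}. Let $f\in\gl(N)$ be nilpotent of Jordan type $(l^n,\mu)$, where $n\geq3$ and $\mu$ is a partition of $m=N-ln$ with parts smaller than $l$. Put $\cW=\cW^k(\gl(N),f)$. For $\ve/\hbar=-(k+N)$, Ueda \cite{U1} constructed a homomorphism
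\[
\Phi\colon Y_{\hbar,\ve}(\widehat{\fsl}(n))\to\mathcal U(\cW).
\]

In the rectangular case $m=0$, its image is dense if $k+N\neq n$ (\cite{Ko} for $l=1$, and \cite{U2}). For $m>0$, the paper \cite{U3} gives further homomorphisms commuting with $\Phi$, so that $\Phi$ lands in certain cosets, but it does not determine the image of $\Phi$. We determine it here, together with the exact set of levels at which the answer fails.

Let $\cW'=\cW^{k+n(l-1)}(\gl(m),f_\mu)$, where $f_\mu$ has type $\mu$. In Section~4 we embed $\cW'$ into $\cW$. Let $\cC=\Com(\cW',\cW)$ be the coset, and let $\overline{\mathcal U}(\cC)\subset\mathcal U(\cW)$ be the closed subalgebra generated by the modes of $\cC$.

\begin{Theorem}\label{main}
For every $k\in\C$, the image of $\Phi$ lies in $\overline{\mathcal U}(\cC)$. It is dense in $\overline{\mathcal U}(\cC)$ if and only if $k+N$ does not belong to the finite set
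\[
\mathcal E=\Big\{\frac{np}{p+q}\ \Big|\ p,q\in\Z,\ 0\leq p\leq N,\ 0\leq q\leq m,\ p+q\in n\Z_{>0}\Big\}.
\]
Moreover, the vertex algebra $\cC$ depends on $\mu$ only through $m$, and its character is the same for all $k\neq n-N$.
\end{Theorem}

For $m=0$ we have $\cC=\cW$ and $\mathcal E=\{n\}$. For the Jordan type $(2,2,2,1)$, density fails exactly at $k=-4,-\frac92,-5$.

Cosets of affine vertex algebras have been studied at generic level by classical invariant theory \cite{CL1}. At generic level, the analogue of $\cC$ for $n=1$ is described in \cite{CL2}. The generators that we find for $\cC$ are of the type of the matrix-extended $\cW_{1+\infty}$-algebra \cite{EP}. The set $\mathcal E$ is analogous to the exceptional set conjectured in \cite[Conjecture~4.8]{BCES} for the deformed Newton sums of \cite{SV}, and these sums appear in Section~6.

Our tool is a vertex algebra $\cA_\psi(r)$, obtained by adjoining commuting vector and covector fields to the affine vertex algebra of $\gl(r)$. Theorem~\ref{FFT}, proved in Appendices A and B, gives generators of its invariants under an explicit condition on the level. Section~5 applies it twice: with $r=m$ to a degeneration of a $W$-algebra, and with $r=N$ through chiral differential operators on $GL(N)$. The two applications together cover the complement of $\mathcal E$. Section~6 shows that density fails on $\mathcal E$.

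\section{Guay's affine Yangian}

Put $\kappa=k+N$ and $\kappa'=\kappa-n$. Let $V_\psi(r)$ be the universal affine vertex algebra of $\gl(r)$ for the form $(\psi-r)\tr(xy)+\tr(x)\tr(y)$. Then $\cW$ and $\cW'$ are reductions of $V_\kappa(N)$ and $V_{\kappa'}(m)$.

Let $q_1\geq\dots\geq q_l=n$ be the transpose of $(l^n,\mu)$. Label a basis of $\C^N$ by pairs $(c,i)$ with $i\leq q_c$, so that $f$ sends $(c,i)$ to $(c+1,i)$ or to $0$. We call $c$ the column. Let $\mathfrak b$ be spanned by the $e_{(c,i),(c',j)}$ with $c\geq c'$, with the form pulled back from $\bigotimes_cV_\kappa(q_c)$. Write $e^{(c)}_{ij}=e_{(c,i),(c,j)}$. The algebra $\cW$ is a subalgebra of the affine vertex algebra of $\mathfrak b$ \cite{KW}. By \cite[Section~4]{U1}, it contains, for $i,j\leq n$, the elements $W^{(1)}_{ij}=\sum_ce^{(c)}_{ij}[-1]$ and
\begin{align*}
W^{(2)}_{ij}&=\sum_{c<l}e_{(c+1,i),(c,j)}[-1]-\sum_{c<c'}(\kappa-q_{c'})e^{(c)}_{ij}[-2]\\
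&\quad+\sum_{c<c',\,u\leq n}e^{(c)}_{uj}[-1]e^{(c')}_{iu}[-1]-\sum_{c\geq c',\,u>n}e^{(c)}_{uj}[-1]e^{(c')}_{iu}[-1].
\end{align*}
In the universal enveloping algebra $\mathcal U(\cW)$ of \cite{MNT}, we write $vt^s$ for the mode $v_{(s)}$. By its defining relations \cite[Section~2]{U1}, the affine Yangian is generated by $X^\pm_{i,0}$ $(0\leq i<n)$ and $X^+_{1,1}$.

\begin{Theorem}[{\cite[Section 6]{U1}}]
Let $\hbar\neq0$ and $\ve=-\kappa\hbar$. There is a homomorphism $\Phi$ which sends the $X^\pm_{i,0}$ to the Chevalley generators of the algebra $\widehat{\fsl}(n)$ formed by the modes of $W^{(1)}$, and satisfies
\[
\hbar^{-1}\Phi(X^+_{1,1})=-W^{(2)}_{12}t-\tfrac12W^{(1)}_{12}+\sum_{s\geq0}\Big(W^{(1)}_{11}t^{-s}W^{(1)}_{12}t^s+\sum_{u=2}^nW^{(1)}_{1u}t^{-s-1}W^{(1)}_{u2}t^{s+1}\Big).
\]
\end{Theorem}

Set $h=\frac1n\sum_uW^{(1)}_{uu}$. Let $\cY\subset\cW$ be the vertex subalgebra generated by
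\[
J_{ij}=W^{(1)}_{ij}-\delta_{ij}h,\qquad Z=W^{(2)}_{12}-h_{(-1)}J_{12}.
\]

\begin{Proposition}\label{closure}
The closure of the image of $\Phi$ is $\overline{\mathcal U}(\cY)$.
\end{Proposition}
\begin{proof}
The field $h$ commutes with the $J_{ij}$, and the terms containing $h$ in the sum above add up to $(h_{(-1)}J_{12})t$. So the closure is topologically generated by $\widehat{\fsl}(n)$ and $Zt$. By weights, $[(J_{11}-J_{22})t^s,Zt]\in2Zt^{s+1}+\C J_{12}t^s$, so the closure contains every mode of $Z$. Finally, the vectors all of whose modes lie in a closed subalgebra form a vertex subalgebra.
\end{proof}

Applying $\overline{\mathcal U}(\cY)$ and $\overline{\mathcal U}(\cC)$ to the vacuum gives $\cY$ and $\cC$. Our task is therefore to compare these two vertex algebras.

\section{An extension of the affine vertex algebra}

We write $\gr$ for the associated graded of Li's decreasing filtration $F^\bullet$ by the number of derivatives \cite{Li}. For affine vertex algebras and $W$-algebras it is the ring $\C[JX]$ of functions on an arc space. The \emph{symbol} $\sigma(v)\in\C[X]$ is the class of $v$ modulo $F^1$. It takes $a_{(-1)}b$ to the product and $a_{(0)}b$ to the Poisson bracket.

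Let $\g=\gl(r)$ and $V=\C^r$. For $\psi\neq0$, put $\theta=-1/\psi$, and let $L^{\rm S}_i$ be the modes of the Sugawara vector $\frac1{2\psi}\sum e_{ab}[-1]e_{ba}[-1]$.

\begin{Definition}
We call $\psi$ \emph{$r$-good} if $\psi\neq-q/j$ for all integers $0\leq q\leq r$ and $j\geq1$. The vertex algebra $\cA=\cA_\psi(r)$ is freely generated by the currents $e_{ab}$ of $V_\psi(r)$ and mutually commuting fields $B_{a,i},C_{a,i}$ of weight one, with
\[
e_{ab}(z)B_{c,i}(w)\sim\frac{\delta_{bc}B_{a,i}(w)}{z-w},\qquad e_{ab}(z)C_{c,i}(w)\sim-\frac{\delta_{ac}C_{b,i}(w)}{z-w}.
\]
\end{Definition}

The index $i$, called the flavour, may run over any finite set. Linear substitutions of flavours are homomorphisms. Let $M_{d,d'}$ be the part of $\cA$ which is linear in each of $d$ flavours of $B$ and $d'$ flavours of $C$. It is the $\widehat\g$-module induced from
\[
(V[t^{\pm1}]/V[t])^{\otimes d}\otimes(V^*[t^{\pm1}]/V^*[t])^{\otimes d'}.
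\]
Multiplication by $t$ on the factors defines $\widehat\g$-endomorphisms $z_1,\dots,z_d,w_1,\dots,w_{d'}$. The part of $\cA$ of degree $(d,d')$ in $(B,C)$ is a summand of a sum of copies of $M_{d,d'}$.

We write $H^i(M)=H^i(\g[t],\g;M)$, and call the elements of $H^0(M)$ invariants. All $H^i(M_{d,d'})$ vanish for $d\neq d'$. A vector killed by $t\g[t]$ is called primary. Let $A$ be the matrix $(\sigma(e_{ab}))$, and put
\[
\sum_{s\geq0}\Theta_sx^s=\det(1-xA)^\theta(1-xA)^{-1}.
\]

\begin{Lemma}\label{vs}
For $\psi\neq0$ and $s\geq0$, there are invariants $v^{(s)}\in M_{1,1}$ of weight $s+2$, polynomial in $\psi^{\pm1}$, such that
\[
v^{(0)}=\sum_aC_aB_a,\quad\sigma(v^{(s)})=C\Theta_sB,\quad zv^{(s)}=-(s\psi+r)v^{(s-1)},\quad wv^{(s)}=0,
\]
where $v^{(-1)}=0$.
\end{Lemma}
\begin{proof}
First let $\psi\notin\Q$. Define matrices $\Xi_i$ over $U(t^{-1}\g[t^{-1}])$ by $\Xi_0=1$ and
\[
(i-r\theta)\Xi_i+\theta\tr(\Xi_i)=\theta\sum_{j=1}^i\Xi_{i-j}\,e[-j],\qquad e[-j]=(e_{ab}[-j]).
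\]
Put $c_s=\theta^s/\prod_{j=1}^s(j-r\theta)$ and
\[
v^{(s)}=c_s^{-1}\sum_{i\leq s}\sum_{a,b}(\Xi_i)_{ab}\,C_a[-1]B_b[i-s-1]|0\rangle.
\]
This vector is $\g$-invariant, and the recursion says that $L^{\rm S}_0v^{(s)}=0$. The eigenvalues of $L_0^{\rm S}$ on $M_{1,1}$ lie in $\Z_{\geq0}\cup(\Z_{\geq0}-r\theta)$. None is a negative integer, so $v^{(s)}$ is primary.

Write $\det(1-xA)^\theta=\sum g_sx^s$. Then $\Theta_s-A\Theta_{s-1}=g_s$, and logarithmic differentiation gives $\theta\tr\Theta_s=-(s-r\theta)g_s$. Hence $\Xi_s$ has symbol $c_s\Theta_s$. The formulas for $z$ and $w$ are immediate. The factor $c_s^{-1}$ clears all denominators, so everything extends to $\psi\neq0$.
\end{proof}

We write $v^{(s)}_{ij}$ when $C$ has flavour $i$ and $B$ has flavour $j$.

\begin{Theorem}\label{FFT}
\textup{(1)} If $\psi\neq0$, then $H^i(\cA)=0$ for $i>0$.

\textup{(2)} If $\psi$ is $r$-good, then the vertex algebra $H^0(\cA)$ is generated by the $v^{(s)}_{ij}$.
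\end{Theorem}

The proof is given in Appendices A and B. By (1) and Euler characteristics, $H^0(M_{d,d})$ has the character of the $\g$-invariants of the inducing module. If $\psi$ is $r$-good, then $\Theta_s\neq0$ at $A=1$, so the $\partial^av^{(s)}$ form a basis of $H^0(M_{1,1})$.

\begin{Lemma}\label{low}
Let $r\geq2$ and let $\psi$ be $r$-good.

\textup{(1)} The vectors $(\partial^av^{(s)}_{11})_{(-1)}\partial^bv^{(s')}_{22}$ and $(\partial^av^{(s)}_{12})_{(-1)}\partial^bv^{(s')}_{21}$ have linearly independent leading terms in $\gr\cA$ and form a basis of $H^0(M_{2,2})$. In particular, the $v^{(s)}_{ij}$ strongly generate $H^0(\cA)$.

\textup{(2)} The $v^{(s)}_{ij}$ are central modulo the ideal generated by the $v^{(s')}$ with $s'<s$.
\end{Lemma}
\begin{proof}
(1) Evaluate the leading terms on the arcs where $A={\rm diag}(a_1,a_2,0,\dots,0)$ is constant, $B_{\bullet,i}$ is the $i$-th basis vector, and $C_{\bullet,i}$ is an arbitrary series times the $i$-th basis covector. The second family vanishes there. By symmetry, it suffices to show that the polynomials $(\Theta_s)_{11}(\Theta_{s'})_{22}$ in $a_1,a_2$ are independent. They are the coefficients of
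\[
\prod_{i\leq2}(1-x_ia_i)^{-1}\prod_{i,j\leq2}(1-x_ia_j)^{-1/\psi}.
\]
By \cite{Sa}, this kernel equals $\sum_\eta(d_\eta/d'_\eta)E_\eta(x)E_\eta(a)$. Here $E_\eta$ is the monic nonsymmetric Jack polynomial with parameter $\psi$, and $d_\eta E_\eta$ is polynomial in $\psi$ \cite{KS}. In two variables, $d_\eta$ and $d'_\eta$ are products of factors $j\psi+q$ with $j\geq1$ and $0\leq q\leq2$. So the kernel is nondegenerate, and the vectors form a basis by counting. Thus the operator products of the $v^{(s)}$ close on normally ordered monomials, and Theorem~\ref{FFT} gives strong generation.

(2) Put $\nabla=\partial-L^{\rm S}_{-1}$. In $M_{2,1}$, consider the primary vectors $(\partial^av^{(s')})_{(-1)}\nabla^cB$, with both assignments of flavours. Their leading terms are independent by the same evaluation, because $\sigma(\nabla^cB)=\theta^cA^cB$ and $(\Theta_{s'})_{11}$ has degree exactly $s'$ in $a_1$. For $\psi\notin\Q$, the module $M_{2,1}$ is semisimple, so by counting they span the primary vectors of type $V$. In particular they span $v^{(s)}_{(j)}B$ for $j\geq0$, and by weights only $s'<s$ occurs. By independence, this identity specializes to every $r$-good $\psi$. The same argument applies to $C$.
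\end{proof}

We will use the classical Yangian relation for a matrix series $X=\sum X^{(s)}u^{-s}$:
\begin{equation}\label{Yang}
\{X^{(a)}_{ij},X^{(b)}_{i'j'}\}=\pm\sum_{c<a}\big(X^{(c)}_{i'j}X^{(a+b-1-c)}_{ij'}-X^{(a+b-1-c)}_{i'j}X^{(c)}_{ij'}\big).
\end{equation}
By a telescoping sum, it holds for $X^{(s)}=A^s$ and for $X^{(s)}=CA^sB$. It is preserved by inversion, and by multiplication by a scalar series whose coefficients Poisson commute with $X$ and with each other. In particular it holds for $\sigma(v^{(s)})$.

The next lemma uses Cherednik operators in the manner of \cite{AST}.

\begin{Lemma}\label{det}
For all $\psi\in\C$ and $s_1,\dots,s_r\geq0$, there is a primary vector in $M_{r,0}$ which spans the representation $\bigwedge^rV$ and has symbol $\det(A^{s_1}B_{\bullet,1},\dots,A^{s_r}B_{\bullet,r})$. The same holds for $C$.
\end{Lemma}
\begin{proof}
Regard $\mathbf B(y)=B_{\bullet,1}(y_1)\cdots B_{\bullet,r}(y_r)|0\rangle$ as a map $V^{\otimes r}\to M_{r,0}[[y]]$. It satisfies $x[i]\mathbf B=\mathbf B\circ\sum_jy_j^ix^{(j)}$ for $x\in\g$ and $i\geq0$. Every power series with this property is the image of $\mathbf B$ under a $\widehat\g$-endomorphism. Let $s_{jj'}$ denote transpositions, and let $+$ denote the creation part of a field. Consider the power series
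\[
\sum_{a,b}e_{ab}(y_j)_+\mathbf B(y)e_{ba}^{(j)}-\psi\,\partial_{y_j}\mathbf B(y)+\sum_{j'\neq j}\frac{\mathbf B(y)-\mathbf B(s_{jj'}y)}{y_j-y_{j'}}\,s_{jj'}.
\]
Each $\mathbf B(s_{jj'}y)s_{jj'}$ has the property. So does the sum of the other terms, which is $\mathbf B$ with its $j$-th field replaced by the primary field $\sum_be_{ab}[-1]B_b-\psi\partial B_a$. The resulting endomorphism preserves $F^1$ and acts on symbols by $B_{\bullet,j}\mapsto AB_{\bullet,j}$. Apply these endomorphisms to $\det(B_{a,j})$.
\end{proof}

\section{$W$-algebras of type $A$}

\subsection{Slices}
Write $\C^N=\mathsf L_1\oplus\dots\oplus\mathsf L_l\oplus\mathsf S$ and $\mathsf S=\bigoplus_{c<l}\mathsf S_c=\C^m$. Here $\mathsf L_c$ is spanned by the $(c,i)$ with $i\leq n$, and $\mathsf S_c$ by those with $i>n$. Accordingly $f=f_0+f_\mu$.

For a nondecreasing function $\varphi$ on $\{1,\dots,l-1\}$, order these blocks as follows. The $\mathsf L_a$ are ordered by their indices, and so are the $\mathsf S_c$. Further, $\mathsf L_a<\mathsf S_c$ if $a<\varphi(c)$, and $\mathsf S_c<\mathsf L_a$ if $\varphi(c)<a$. Put $\n_\varphi=\bigoplus_{X<X'}\Hom(X',X)$.

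For $\varphi(c)=c$ we get the nilpotent algebra $\n$ which defines $\cW$. For $\varphi=1$ we get $\n'=\n_0\rtimes\n_\mu$. Here $\n_\mu\subset\gl(m)$ defines $\cW'$, and $\n_0$ defines $\cW_0=\cW^k(\gl(N),f_0)$, with all of $\mathsf S$ placed in the first column. The algebra $\cW_0$ contains $V_{\kappa'}(m)$. It is defined, with its elements $J_{ij}$ and $Z$, for all $l\geq1$ and $m\geq0$.

Identify $\gl(N)$ with its dual by the trace form. Let $\iota$ be the inclusion of $\mathsf L_1$ and $\pi$ the projection onto $\mathsf L_l$. For $E\in-f+\n_\varphi^\perp$ or $E\in-f_0+\n_0^\perp$, define $T=1+T^{(1)}u^{-1}+\cdots$ by
\[
\pi(u+E)^{-1}\iota=u^{-l}T(u)^{-1}.
\]
All unipotent groups below fix $\iota$ and $\pi$, and hence preserve $T$. For $n\times n$ matrices we use the labelling $X_{ij}=\tr(e_{ij}X)$. Expanding to second order in $E+f$ gives $\sigma(W^{(s)}_{ij})=T^{(s)}_{ij}$ for $s=1,2$.

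Let $S$ be the set of $E\in-f_0+\n_0^\perp$ which agree with $-f_0$ on $\mathsf L_1,\dots,\mathsf L_{l-1}$. Its coordinates are the blocks
\[
A\colon\mathsf S\to\mathsf S,\qquad P\colon\mathsf S\to\mathsf L_1,\qquad Q\colon\mathsf L_l\to\mathsf S,\qquad D_s\colon\mathsf L_l\to\mathsf L_{l+1-s}.
\]
On $S$ we have
\begin{equation}\label{T}
T=1+\sum_{s=1}^lD_su^{-s}-u^{-l}P(u+A)^{-1}Q,\qquad\det(1+E/u)=\det(1+A/u)\det T.
\end{equation}

Let $\cZ$ be the variety of triples $(E',\iota',\pi')$ with $\pi'(-E')^s\iota'=\delta_{s,l-1}$ for $0\leq s<l$. Such a triple splits $\C^N$ into the images of the $(-E')^s\iota'$, $s<l$, and the space $\bigcap_{s<l}\ker\pi'E'^s$. Put $G=GL(N)$. The splitting shows that $S$ is a slice for the free action of $\exp\n_0$ on $-f_0+\n_0^\perp$, and that
\[
G\times S\to\cZ,\qquad(g,E)\mapsto(gEg^{-1},g\iota,\pi g^{-1})
\]
is a principal $GL(m)$-bundle. Let $S_\mu\subset\gl(m)$ be the Slodowy slice at $-f_\mu$. Then $S_f=\{E\in S\mid A\in S_\mu\}$ is a slice for $\exp\n'$ on $-f+\n'^\perp$.

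\subsection{The embedding of $\cW'$}
An embedding of this kind is predicted in \cite[Section~1.4]{GJ}. We obtain it by exchanging roots, as in \cite{GG,GGS}, inside completed complexes, as in \cite{AKM}.

Let $\mathsf D$ be the algebra of chiral differential operators on $G$ \cite{AG}. It contains $\C[JG]$, right currents $V_\kappa(N)$, and left currents $V_{-\kappa}(N)$ commuting with the right ones. We have $\gr\mathsf D=\C[J(G\times\gl(N))]$, and the two moment maps are $E$ and $-gEg^{-1}$. Let $X$ be $V_\kappa(N)$ or $\mathsf D$.

Let $\mathfrak c$ be an ideal of a nilpotent algebra $\mathfrak d\subset\gl(N)$, both spanned by root vectors, with $\tr(f[\mathfrak d,\mathfrak c])=0$. In the BRST complex of $X$ for $\mathfrak d$, take the subalgebra generated by $X$, all ghosts, and the antighosts of $\mathfrak c$. The Drinfeld--Sokolov differential for $-f$ preserves this subalgebra. It squares to zero there, because its square involves only the ghosts of $\mathfrak d/\mathfrak c$. Grade the subalgebra by the conformal weight attached to the columns, and complete each weight space in Li's filtration. All products $a_{(j)}b$ are continuous. We denote the zeroth cohomology by $\mathsf H(X;\mathfrak c,\mathfrak d)$, or by $\mathsf H(X;\mathfrak d)$ if $\mathfrak c=\mathfrak d$.

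Suppose that $-f+\mathfrak c^\perp\cong\exp\mathfrak d\times\Sigma$. The associated graded complex is a Koszul--Chevalley complex. Its cohomology lies in degree zero, and is $\C[J\Sigma]$ or $\C[J(G\times\Sigma)]$ according to $X$. By completeness, this ring is $\gr\mathsf H$. In particular $\mathsf H(V_\kappa(N);\n)=\cW$, since the two sides have the same associated graded \cite{KW}, with finite-dimensional weight spaces.

\begin{Lemma}\label{exchange}
There is a filtered isomorphism $\mathsf H(X;\n)\cong\mathsf H(X;\n')$ which preserves all products, the left currents and the function $T$.
\end{Lemma}
\begin{proof}
Start from $\varphi(c)=c$. For $a=l-2,\dots,1$, and for $c=a+1,\dots,l-1$ in turn, lower $\varphi(c)$ from $a+1$ to $a$. This ends at $\varphi=1$.

Let $\mathfrak m_1,\mathfrak m_2$ be the algebras before and after one step. Put $\mathfrak c=\mathfrak m_1\cap\mathfrak m_2$ and $\mathfrak d=\mathfrak m_1+\mathfrak m_2$, so that $\mathfrak d$ corresponds to $\varphi(c)=a+\frac12$. In this order, $\mathsf L_a<\mathsf S_c<\mathsf L_{a+1}$ are covering relations. No other block lies between two consecutive $\mathsf L$'s or between two consecutive $\mathsf S$'s. Hence $[\mathfrak d,\mathfrak d]\subset\mathfrak c$ and $\tr(f[\mathfrak d,\mathfrak c])=0$.

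The form $\tr(f[x,y])$ is symplectic on
\[
\mathfrak d/\mathfrak c=\Hom(\mathsf S_c,\mathsf L_a)\oplus\Hom(\mathsf L_{a+1},\mathsf S_c),
\]
and the $\mathfrak m_i/\mathfrak c$ are Lagrangian. So $\exp\mathfrak d$ acts on the restrictions to $\mathfrak m_i$ of the points of $-f+\mathfrak c^\perp$ transitively, with stabilizer $\exp\mathfrak m_i$. That is,
\[
-f+\mathfrak c^\perp\cong\exp\mathfrak d\times_{\exp\mathfrak m_i}(-f+\mathfrak m_i^\perp).
\]
Starting from $\n'$, we see that all these spaces are principal bundles over $S_f$. They are trivial because the groups are unipotent. Killing the ghosts of $\mathfrak d/\mathfrak m_i$ gives homomorphisms $\mathsf H(X;\mathfrak c,\mathfrak d)\to\mathsf H(X;\mathfrak m_i)$. They are bijective on $\gr$, hence bijective.
\end{proof}

The algebra $V_{\kappa'}(m)$ is generated by the currents of $\gl(m)$ corrected by the ghosts of $\n_0$. So the complex defining $\cW'$ is a subcomplex of the complex for $\n'$. By Lemma~\ref{exchange} we get a homomorphism $\cW'\to\cW$. On $\gr$ it is the pullback along the projection $S_f\to S_\mu$, so it is injective.

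\subsection{The coset}
Put $\cD=\mathsf H(\mathsf D;\n')$. Put $\cD_0=\mathsf H(\mathsf D;\n_0)$, formed with $f_0$ and its columns. By the description of $\gr$, their invariants under the left $\gl(N)[t]$ are $\cW$ and $\cW_0$.

Send the currents of $\cA_{-\kappa}(N)$ to the left currents, $C_{\bullet,i}$ to the $i$-th column of $g\iota$, and $B_{\bullet,j}$ to the $j$-th row of $\pi g^{-1}$. These elements commute with the right currents of $\n_0+\gl(m)$. We obtain a homomorphism
\[
\rho\colon\cA_{-\kappa}(N)\to\Com(V_{\kappa'}(m),\cD_0).
\]

\begin{Proposition}\label{coset}
There is an isomorphism $\Com(V_{\kappa'}(m),\cW_0)\cong\cC$. The subalgebra $\cY$ of $\cW_0$ lies in the left side, and is carried onto the subalgebra $\cY$ of $\cW$.
\end{Proposition}
\begin{proof}
Let $\mathfrak b_0$ be the analogue of $\mathfrak b$ for $f_0$. As in \cite{KW}, the corrected currents of $\mathfrak b_0$, the ghosts and $\C[JG]$ generate a subcomplex in non-negative degrees with the same cohomology on $\gr$. So $\cD_0$ is an algebra of cocycles. Those which commute with $V_{\kappa'}(m)$ are also cocycles for $\n'$. This gives a map
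\begin{equation}\label{compare}
\Com(V_{\kappa'}(m),\cD_0)\to\Com(\cW',\cD).
\end{equation}
Leading terms of the source lie in $\C[J(G\times S)]^{\gl(m)[t]}=\C[J\cZ]$. All of this ring occurs, already in the image of $\rho$, because $\cZ$ is closed in the space of triples.

Now consider $G\times S_f\to\cZ$. This map is smooth of relative dimension $\dim S_\mu$, since $S_\mu$ is transversal to the adjoint orbits. Its image contains the locus where $A$ is regular, whose complement has codimension at least two. Its generic fibre is connected, because the fibres of the adjoint quotient on $S_\mu$ are irreducible \cite[Theorem~5.4]{Pr}. The variety $G\times S_f$ is symplectic and smooth over $S_\mu$, and $\C[S_\mu]$ Poisson commutes with $\C[\cZ]$. So the Hamiltonian fields of $\C[S_\mu]$ span the tangent spaces of the fibres.

These properties pass to each jet scheme, where the vector fields are the non-negative modes of $\C[S_\mu]$. A leading term of the target of \eqref{compare} is killed by these modes. It therefore descends to $J\cZ$ outside codimension two, and so lies in $\C[J\cZ]$. Thus \eqref{compare} is bijective on $\gr$, hence bijective. Taking left invariants gives the isomorphism.

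In $\cW_0$, the $J_{ij}$ commute with $V_{\kappa'}(m)$, and $Z$ is $GL(m)$-invariant. By weights, $x_{(2)}Z=0$ and $x_{(1)}Z=c\tr(x)J_{12}$ for $x\in\gl(m)$, with a constant $c$. For the identity $I\in\gl(m)$, the formulas of Section~2 give $I_{(1)}W^{(2)}_{12}=mJ_{12}$ and $I_{(1)}h=m$. So $c=0$. The images of $J_{ij}$ and $Z$ have the same symbols as the corresponding elements of $\cW$. They therefore coincide with those elements, up to adding a multiple of $\partial J_{12}$ to $Z$.
\end{proof}

From now on we regard $\cY\subset\cC$ as subalgebras of $\cW_0$, with symbols in $\C[S]$.

\section{Generators of the coset}

\subsection{A criterion}
Let $U^{(s)}_{ij}\in\cC$ $(s\geq1)$ be $GL(n)$-equivariant families of weight $s$, and let $U^{(0)}_{ij}=\delta_{ij}$. Put
\[
\tau_s=\frac1n\sum_iU^{(s)}_{ii},\qquad X_s=U^{(s+1)}_{12}-(U^{(1)}_{12})_{(-1)}\tau_s.
\]
Let $\cY_s$ be generated by the $U^{(s')}$ with $s'<s$ and the traceless part of $U^{(s)}$.

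\begin{Lemma}\label{crit}
Suppose that the symbol of $\sum U^{(s)}u^{-s}$ is a scalar series times $T^{\pm1}$, and that
\begin{enumerate}
\item[\textup{(i)}] $(U^{(2)}_{13})_{(0)}U^{(s)}_{32}\in\pm X_s+\cY_s$ for $s\geq2$,
\item[\textup{(ii)}] $(J_{21})_{(1)}X_s\in\C^\times\tau_s+\cY_s$ for $s\geq1$.
\end{enumerate}
Then the $U^{(s)}_{ij}$ generate $\cY$.
\end{Lemma}
\begin{proof}
Comparing symbols shows that $\cY_1$ is generated by the $J_{ij}$ and that $X_1\in\pm Z+\cY_1$. So the algebra generated by the $U^{(s)}$ contains $\cY$. Conversely, suppose $\cY_s\subset\cY$. Then $X_s\in\cY$, by (i) if $s\geq2$. By (ii), $\tau_s\in\cY$, and hence $U^{(s+1)}_{12}\in\cY$. Applying $\fsl(n)$ gives $\cY_{s+1}\subset\cY$.
\end{proof}

For $\kappa\neq0$, put $\widetilde U^{(s)}=\rho(v^{(s+l-1)})\in\cC$. It has weight $s$, so it vanishes for $s<0$. By Lemma~\ref{vs}, the symbol of $\sum\widetilde U^{(s)}u^{-s}$ is
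\[
\widetilde L=\det(1+E/u)^{1/\kappa}\,T^{-1}.
\]
The operators $(J_{ij})_{(a)}$, $a\geq0$, commute with the left currents, and act on the flavours of $B$ and $C$ with the factors $z^a$ and $w^a$. So they map $\widetilde U^{(s)}$ into the span of $\widetilde U^{(s-a)}$. Let $\ell=l\kappa-N$ be the level of the $J_{ij}$. Lemma~\ref{vs} gives
\begin{equation}\label{J1}
(J_{21})_{(1)}\widetilde U^{(s+1)}_{12}=-(\ell+s\kappa)\widetilde U^{(s)}_{11}.
\end{equation}

\begin{Proposition}\label{dualgen}
If $-\kappa$ is $N$-good, then $\cY$ is strongly generated by the $\widetilde U^{(s)}_{ij}$.
\end{Proposition}
\begin{proof}
Expand $(v^{(l+1)}_{13})_{(0)}v^{(s+l-1)}_{32}$ by Lemma~\ref{low}(1), and apply $\rho$. The terms without derivatives are given by \eqref{Yang}. The others lie in $\cY_s$, by weights and because $\widetilde U^{(0)}_{12}=0$. This gives (i). Since $\widetilde U^{(1)}_{12}=-J_{12}$, formula \eqref{J1} gives (ii) with the coefficient $-s\kappa$. Now use Lemmas~\ref{crit} and \ref{low}(1).
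\end{proof}

\subsection{The case when $\kappa'$ is $m$-good}
Lift the coordinates of $S$ to free generators of $\cW_0$, equivariantly for $GL(m)\times GL(n)$, lifting $A$ to $V_{\kappa'}(m)$. Give \emph{degree} $0$ to $A$ and $\partial$, and give each other generator its weight as degree. Thus $\deg D_s=s$ and $\deg P+\deg Q=l+1$. This defines an increasing filtration. Since $a_{(j)}b$ has weight ${\rm wt}\,a+{\rm wt}\,b-j-1$, its associated graded is
\[
\Gr\cW_0=\cA_{\kappa'}(m)\otimes\C[\partial^aD_s].
\]
The second factor is central, and $P,Q$ play the roles of $B,C$. For $\kappa'\neq0$, Theorem~\ref{FFT}(1) gives
\begin{equation}\label{GrC}
\Gr\cC=H^0(\cA_{\kappa'}(m))\otimes\C[\partial^aD_s],
\end{equation}
and the character of this space does not depend on $\kappa'$.

\begin{Proposition}\label{first}
If $\kappa'$ is $m$-good, then $\cY=\cC$.
\end{Proposition}
\begin{proof}
Put $\theta=-1/\kappa'$ and $L=\det(1+A/u)^\theta\,T=\sum L^{(s)}u^{-s}$. By \eqref{T}, we have $L=(\det\widetilde L)^\theta\widetilde L^{-1}$ for $\kappa\neq0$.

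\emph{Step 1: two formulas.} Let $\xi\in\gl(m)\oplus\fsl(n)$ fix a point $x\in S$. By the commutator formula, $\sigma(\xi_{(1)}v)(x)$ depends only on $F=\sigma(v)$. Denote it by $\delta_\xi F$. It is polynomial in $\kappa$, and at $x$ we have
\[
\delta_\xi(FF')=F'\delta_\xi F+F\delta_\xi F'+\{\{\xi,F\},F'\}.
\]

Take $x$ with $P=Q=0$ and $A={\rm diag}(a_1,\dots,a_m)$, and let $\xi=e_{cc}\in\gl(m)$. Then $\delta_\xi$ is a derivation on $GL(m)$-invariants. It kills $\widetilde L$, hence $L$, and by continuity it kills $L$ also for $\kappa=0$. Let $F(A)$ be an invariant polynomial, and write $\partial_b=\partial/\partial a_b$. Single contractions contribute $((\kappa'-m)\partial_c+\sum_b\partial_b)F$ to $\delta_\xi F$. Double contractions contribute
\[
\sum_{b\neq c}(a_c-a_b)\frac{\partial^2F}{\partial e_{cb}\,\partial e_{bc}}=\sum_b(\partial_c-\partial_b)F.
\]
Thus
\begin{equation}\label{d1}
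\delta_\xi L=0,\qquad\delta_\xi F(A)=\kappa'\partial_cF.
\end{equation}

Suppose further that $T$ is scalar at $x$, and call such points scalar. Let $\xi=J_{21}$. By \eqref{Yang}, $\delta_\xi$ is a derivation on polynomials in $T$ and the $\tr A^s$. At $x$ we therefore have $\delta_\xi L_{12}/L=-\delta_\xi\widetilde L_{12}/\widetilde L$. We also have $\kappa\log\widetilde L=-\kappa'\log L$ there. So \eqref{J1} gives, again by continuity if $\kappa=0$,
\begin{equation}\label{d2}
\delta_\xi L^{(s+1)}_{12}=(\ell-s\kappa')L^{(s)}.
\end{equation}

\emph{Step 2: generators.} By \eqref{GrC}, choose equivariant $U^{(s)}\in\cC$ of degree $\min(s,l+1)$ whose class in $\Gr$ is $D_s$ for $s\leq l$, and $(-1)^{s-l}v^{(s-l-1)}$ for $s>l$. If $m=0$, we take $U^{(s)}=0$ for $s>l$. By Theorem~\ref{FFT}(2), these elements generate $\cC$.

The invariant function $\sigma(U^{(s)})-L^{(s)}$ has degree less than $\min(s,l+1)$, so it does not involve $P,Q$. It is thus a polynomial in $L^{(1)},\dots,L^{(l)}$ whose coefficients are invariants of $A$. By \eqref{d1}, the coefficients are constant. A nonzero polynomial of this kind of weight $s$ has degree $s$. Hence $\sigma(U^{(s)})=L^{(s)}$.

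\emph{Step 3: the criterion.} Since $l+2<2(l+1)$, formula \eqref{GrC} shows that the elements of $\cC$ of degree at most $l+2$ are spanned, compatibly with the degree, by normally ordered monomials in the $\partial^aU^{(s)}$. Among these monomials, the ones without derivatives have independent symbols, as their parts of top degree show.

The class of $U^{(2)}$ in $\Gr$ is central, because $l\geq2$ if $m>0$. So $(U^{(2)}_{13})_{(0)}U^{(s)}_{32}$ has degree at most $l+2$. Its terms without derivatives are given by \eqref{Yang}, and the others lie in $\cY_s$ by weights. This proves (i).

Next, $(J_{21})_{(1)}U^{(s+1)}_{12}$ has degree at most $l+1$. It therefore equals $c\,\tau_s$ plus monomials in $\cY_s$ of degree at most $l+1$. On scalar points we can write
\[
L=\prod_{b\leq m}(1+a_b/u)^\theta\prod_{i\leq l}(1+\epsilon_i/u).
\]
Let $m>0$. Then $L^{(1)},\dots,L^{(l+1)}$ are algebraically independent on scalar points. For $s>l+1$, the function $L^{(s)}$ is nonzero on them, since $\theta\notin\Z_{\geq0}$, while the symbols of all the other monomials vanish on them. So \eqref{d2} gives $c=\ell-s\kappa'$. If $m=0$, the same holds for $s\leq l$, and there is nothing to prove for $s>l$.

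Likewise $(J_{21})_{(1)}\tau_s\in\cY_s$, since it has weight $s-1$ and degree at most $l+1$. Hence (ii) holds with the coefficient $-s\kappa'$, and Lemma~\ref{crit} applies.
\end{proof}

\subsection{The case when $-\kappa$ is $N$-good}
Let $\cZ'$ be the scheme of triples $(A,B,C)$, of sizes $N\times N$, $N\times n$ and $n\times N$, such that $CA^sB=0$ for $0\leq s\leq l-2$. The following lemma is proved in Appendix C.

\begin{Lemma}\label{jets}
Every jet scheme of $\cZ'$ is integral, and its defining equations form a regular sequence.
\end{Lemma}

\begin{Proposition}\label{second}
If $-\kappa$ is $N$-good, then $\cY=\cC$.
\end{Proposition}
\begin{proof}
Let $\cA'$ be the quotient of $\cA=\cA_{-\kappa}(N)$ by the ideal generated by $v^{(0)},\dots,v^{(l-2)}$. By Lemma~\ref{low}(2), we reach $\cA'$ by dividing successively by the central elements $\partial^av^{(s)}_{ij}$, in increasing order of $s$. Only finitely many steps matter in each weight. By Lemma~\ref{jets}, the leading terms form a regular sequence defining $J\cZ'$. So each step is a short exact sequence $0\to M\to M\to M'\to0$ of $\widehat\g$-modules, and $\gr\cA'=\C[J\cZ']$. By Theorem~\ref{FFT}(1), the map $H^0(\cA)\to H^0(\cA')$ is onto, and the bigraded character of $H^0(\cA')$ does not depend on $\kappa$.

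Let $\gamma$ be a generic $n\times n$ matrix, and let $\Gamma=\C[\partial^a\gamma_{ij}]$ be the corresponding commutative vertex algebra. Replacing $g\iota$ by $g\iota\gamma$ in the definition of $\rho$ gives $\rho_\gamma\colon\cA\to\cD_0\otimes\Gamma$. Since $wv^{(s)}=0$, we have $\rho_\gamma(v^{(s+l-1)})=\widetilde U^{(s)}\gamma$. So $\rho_\gamma$ factors through $\cA'$.

The variety $G\times S\times GL(n)$ maps smoothly onto the open subset $\det(CA^{l-1}B)\neq0$ of $\cZ'$. By Lemma~\ref{jets}, $\rho_\gamma$ is injective on $\gr\cA'$, and hence on $\cA'$. Therefore each bihomogeneous piece of
\[
\mathcal I_\kappa=\rho_\gamma(H^0(\cA))\subset\cY\otimes\Gamma
\]
has the same finite dimension for all $\kappa$ under consideration. The inclusion holds by Theorem~\ref{FFT} and Proposition~\ref{dualgen}. All our constructions are algebraic in $\kappa\neq0$. So these pieces vary algebraically in a Grassmannian. By \eqref{GrC}, so does each weight space $\cC_\Delta$; note that $\kappa'\neq0$, because $n\leq N$.

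For $\kappa\notin\Q$, the $\widetilde U^{(s)}$ generate $\cC$, by Propositions~\ref{dualgen} and \ref{first}. The algebra $\mathcal I_\kappa$ contains $\Gamma$ and the $\widetilde U^{(s)}\gamma$. Hence $\cC_\Delta\otimes(\det\gamma)^a\subset\mathcal I_\kappa$ for some $a$. One value of $a$ works for uncountably many $\kappa$. The inclusion is a closed condition, so it holds whenever $-\kappa$ is $N$-good. Thus $\cC_\Delta\subset\cY$.
\end{proof}

\section{The exceptional levels}

Put $\overline T=(\det T)^{-1/n}T$ and
\[
\Pi=\kappa'\log\det(1+E/u)-\kappa\log\det(1+A/u)=\kappa'\log\det T-n\log\det(1+A/u).
\]
The coefficients of $\Pi$ are deformed Newton sums in the eigenvalues of $E$ and $A$.

\begin{Lemma}\label{same}
Let $\kappa\in\C$. If $x,x'\in S$ have the same $\overline T$ and $\Pi$, then $\sigma(v)(x)=\sigma(v)(x')$ for all $v\in\cY$.
\end{Lemma}
\begin{proof}
Let $v$ be a word in the modes of $J_{ij}$ and $Z$ applied to the vacuum, of weight $\Delta$. The same word makes sense for all $m$ and $\kappa$.

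For large $m$, the functions $T^{(s)}_{ij}$ and $\tr A^s$ with $s\leq\Delta$ are algebraically independent. Indeed, any truncation of $T$ has a realization \eqref{T} of bounded size, and further eigenvalues of $A$ can be added freely. So the polynomials of weight $\Delta$ in $\overline T$ and $\Pi$ form a space whose dimension is the same for all $\kappa$. For $\kappa\notin\Q$, this space contains $\sigma(v)$, by Proposition~\ref{dualgen} and the identity $\widetilde L=e^{-\Pi/n\kappa}\,\overline T^{-1}$. Hence it contains $\sigma(v)$ for all $\kappa$.

Now extend $x$ and $x'$ by zero to larger $m$. This changes neither $\overline T$ nor $\Pi$. In $J_{ij}$ and $Z$, all indices from $\mathsf S$ are contracted. The commutation relations therefore express $v$ through fixed, fully contracted monomials, with coefficients polynomial in $m$. So $\sigma(v)(x)-\sigma(v)(x')$ is a polynomial in $m$. It vanishes for large $m$, hence also for the original $m$.
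\end{proof}

\begin{Proposition}\label{fail}
If $\kappa\in\mathcal E$, then $\cY\neq\cC$.
\end{Proposition}
\begin{proof}
Write $p+q=jn$, so that $\kappa=p/j$ and $\kappa'=-q/j$. We construct two points as in Lemma~\ref{same} which $\cC$ separates.

Write $p=\sum_{i\leq n}\alpha_i$ and $q=\sum_{i\leq n}\beta_i$, with non-increasing sequences whose terms differ by at most one. Then $0\leq\alpha_i,\beta_i\leq j$. The numbers $\alpha_i-l-\beta_i$ do not take both signs, so
\[
\sum_i\max(\beta_i,\alpha_i-l)=\max(q,p-nl)\leq m.
\]
Choose $m_i\geq\max(\beta_i,\alpha_i-l)$ with sum $m$, and choose $a\neq b$. Let $u^lT$ be diagonal, with $i$-th entry
\[
\frac{(u+b)^{\alpha_i}F_i(u)}{(u+a)^{\beta_i}G_i(u)},
\]
where $F_i$ and $G_i$ are generic monic polynomials of degrees $m_i+l-\alpha_i$ and $m_i-\beta_i$. Put $T'=\big(\frac{u+a}{u+b}\big)^jT$.

The entries of $T$ have $m$ poles in total. So do those of $T'$, since $\sum(j-\alpha_i)=q$. Their minimal realizations give points $x,x'\in S$. By minimality, at $x$ the columns of the $A^sQ$ span $\C^m$, and so do the rows of the $PA^s$.

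The two points have the same $\overline T$. At $x$, the matrix $A$ has the eigenvalue $a$ with multiplicity $q$, and $E$ has the eigenvalue $b$ with multiplicity $p$. At $x'$, the roles of $a$ and $b$ are exchanged, and the other eigenvalues are the same. Since $\kappa'p=-\kappa q$, the two points have the same $\Pi$.

If $m=0$, then $\tr E$ is a symbol of $\cC$ which separates them. Let $m>0$, and let $I$ be the identity of $\gl(m)$. Put $\eta=I/(m\kappa')$ if $q>0$. If $q=0$, let $\eta$ be the identity of $\gl(N)$ divided by $m\kappa$. In both cases the current $\eta$ commutes with $\widehat{\fsl}(m)$, satisfies $I_{(1)}\eta=1$, and has $\eta(x)\neq\eta(x')$.

A monomial in the generators of $\cW_0$ with $I_{(0)}$-eigenvalue $d>0$ contains at least $d$ lifts of entries of $P$. By weights, these lifts are therefore primary and commute with each other. The same holds for $Q$. So Lemma~\ref{det} gives $\fsl(m)$-invariant primary vectors $y^\pm\in\cW_0$ with $I_{(0)}y^\pm=\pm my^\pm$ and $\sigma(y^\pm)(x)\neq0$. The series
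\[
\exp\Big(-m\sum_{i\geq1}\eta_{(-i)}\frac{z^i}{i}\Big)\,y^+(z)\,y^-
\]
is killed by $\gl(m)[t]$, so its coefficients lie in $\cC$. Its symbol at $x$ is $e^{-m\eta(x)z}R_x(z)$, where
\[
R_x(z)=\sum_{i\geq-1}\sigma(y^+_{(i)}y^-)(x)\,z^{-i-1}
\]
is a Laurent polynomial with nonzero constant term. If $\cC$ did not separate $x$ and $x'$, then $e^{m(\eta(x')-\eta(x))z}=R_{x'}/R_x$ would be rational. This is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{closure} and \ref{coset} give the first assertion and the independence of $\mu$. Formula \eqref{GrC} gives the assertion on the character. Density is equivalent to $\cY=\cC$, which fails on $\mathcal E$ by Proposition~\ref{fail}.

Conversely, suppose $\cY\neq\cC$. By Proposition~\ref{second}, we have $\kappa=p/j$ in lowest terms with $0\leq p\leq N$. Then $\kappa'=-q/j$ with $q=jn-p$ is also in lowest terms. By Proposition~\ref{first}, $0\leq q\leq m$. Hence $\kappa\in\mathcal E$.
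\end{proof}

\appendix
\section{The proof of Theorem~\ref{FFT} for $\psi\notin\Q_{\leq0}$}

\subsection{Preliminaries}
This subsection is also used in Appendix B. Put $M=M_{d,d}$ and $\mathbb V=V^{\otimes d}\otimes V^{*\otimes d}$. Let $R=\C[x_1,\dots,x_{2d}]$, where $x=(z,w)$. Duals of graded spaces are graded duals, so $M$ is induced from $\mathbb V\otimes R^*$. Let $\pr\colon M\to\mathbb V\otimes R^*$ be the quotient by $t^{-1}\g[t^{-1}]M$.

Suppose that $\psi$ is $r$-good and that part (1) is known. Let $\cQ\subset H^0(M)$ be the multilinear part of the subalgebra generated by the $v^{(s)}$. Let $\cN'$ be its annihilator in $\cN=H^0(M)^*$. Part (2) says that $\cN'=0$.

Let $L_i$ $(i\geq-1)$ be the operators on $\cA$ which kill the vacuum and satisfy $[L_i,a[j]]=-ja[i+j]$ for each generator $a$. They preserve invariants. For $v\in M_{1,1}$, the commutators $[L_i,v(y)]$ and $[x_j,v(y)]$ are combinations of the fields of $v$, $L_{i'}v$, $zv$ and $wv$. Since the $\partial^av^{(s)}$ span $H^0(M_{1,1})$, the space $\cQ$ is stable under $R$ and the $L_i$. It is also stable under $S_d\times S_d$.

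Let $v^{(s)}$ carry the last flavours, and let $v'\in M_{d-1,d-1}$. On $v^{(s)}(y)v'$, the operator $w_d$ acts as $y$, and $z_d-w_d$ acts as $z$ on $v^{(s)}$. Write $0\neq F\in R$ as $(z_d-w_d)^sF'$ with $s$ maximal. Lemma~\ref{vs} gives
\begin{equation}\label{peel}
F\cdot v^{(s)}(y)v'=c\;v^{(0)}(y)\,F'|_{z_d=w_d=y}\,v',\qquad c\neq0.
\end{equation}
The field $v^{(0)}(y)$ is central, and acts injectively on the image of $\pr$. By induction on $d$, we obtain
\begin{equation}\label{support}
\pr(F\cQ)\neq0\quad\text{for all }0\neq F\in R.
\end{equation}

\subsection{The proof}
Let $\psi\notin\Q_{\leq0}$. The module $M$ is filtered by modules induced from simple $\g$-modules. By the Casimir argument of \cite{GL}, their cohomology is concentrated where $L^{\rm S}_0$, extended to cochains, is zero. For a nontrivial $\g$-module, the lowest eigenvalue of $L^{\rm S}_0$ is a positive integer divided by $2\psi$, and so is not in $\Z_{\leq0}$. Hence only the tops of the vacuum modules contribute. This proves (1), and shows that $\pr$ identifies $\cN$ with $(\mathbb V^*)^\g\otimes R$.

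We prove (2) by induction on $d$. On invariants, $L_i$ agrees with $L_i-L^{\rm S}_i$, which commutes with $\widehat\g$. Compute this operator on the image of $\pr$. Up to an element of $R$, it acts on $\cN$ as $\sum_jx_j^{i+1}\nabla_j$, where
\[
\nabla_j=\frac\partial{\partial x_j}+\theta\sum_{j'\neq j}\frac{\Omega_{jj'}}{x_j-x_{j'}},\qquad\Omega=\sum e_{ab}\otimes e_{ba}.
\]
So $\cN'\otimes_R\C(x)$ is stable under every $\nabla_j$. Let $\cN''$ be its intersection with $\cN$.

Let $\phi\in\cN''$, and choose $F\neq0$ with $F\phi\in\cN'$. By induction, $\phi$ kills \eqref{peel} for every invariant $v'$. Hence the contraction of the last $V$ and $V^*$ in $\phi$ vanishes on $z_d=w_d$. On $V\otimes V^*$, the operator $-\Omega$ is the contraction. By symmetry, $\Omega_{j,d+j'}\phi$ is divisible by $z_j-w_{j'}$ for all $j,j'\leq d$. Therefore the operator
\[
\sum_{j\leq d}z_j\nabla_j=\deg_z+\theta\sum_{j<j'\leq d}\Omega_{jj'}+\theta\sum_{j,j'\leq d}\frac{z_j\,\Omega_{j,d+j'}}{z_j-w_{j'}}
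\]
preserves the finite-dimensional graded pieces of $\cN''$.

Suppose $\cN''\neq0$, and take an eigenvector. Let $a\leq b$ be its lowest and highest degrees in $z$. Let $\mathsf c$ be the Casimir operator of $V^{\otimes d}$. On invariants, $\sum_{j<j'\leq d}\Omega_{jj'}=(\mathsf c-dr)/2$ and $\sum\Omega_{j,d+j'}=-\mathsf c$. Read off the eigenvalue from the lowest term for small $z$, and from the highest term for large $z$. This gives
\[
a+\theta(c-dr)/2=b-\theta(c'+dr)/2
\]
for some eigenvalues $c,c'$ of $\mathsf c$, which are positive integers. So $\theta=2(b-a)/(c+c')\in\Q_{\geq0}$. This contradicts $\psi\notin\Q_{\leq0}$.\qed

\section{The proof of Theorem~\ref{FFT} for $\psi\in\Q_{<0}$}

Write $\psi=-q/j$ in lowest terms. Then $\psi$ is $r$-good if and only if $q>r$. The centre of $\g$ contributes only a Fock factor of charge zero. This factor has no higher cohomology, and changes the connection below by a scalar, so we suppress it. We use three known results.

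\begin{enumerate}
\item[(B1)] \cite{KL} The Kazhdan--Lusztig category of $\widehat{\fsl}(r)$ at shifted level $\psi$ is braided equivalent to the category of finite-dimensional modules over Lusztig's quantum group at $e^{-\pi i/\psi}$. In type $A$ there is no restriction on $q$. Induced modules correspond to Weyl modules $\Delta(\lambda)$, and their contragredients to dual Weyl modules.

For distinct points $y_i$, induce the evaluation module $\bigotimes V_i(y_i)$ from $\g[t]$, and complete $U(t^{-1}\g[t^{-1}])$ by degree. The result is the product of the generalized $L_0^{\rm S}$-eigenspaces of the tensor product of the modules induced from the $V_i$. These modules carry the flat connection $\partial/\partial y_i+L^{(i)}_{-1}$, whose monodromy is the braiding.

\item[(B2)] \cite{Do} For the quantum group, a tensor product of modules with good filtrations has a good filtration, and so do the exterior powers $\Lambda^d$. Put $\Gamma^d=\Delta(d,0,\dots,0)$. Every polynomial module of degree $d$ has a finite resolution by summands of sums of modules $\bigotimes_i\Gamma^{d_i}$ with $\sum d_i=d$. The Koszul complex $0\to\Gamma^d\to\Gamma^{d-1}\otimes\Lambda^1\to\dots\to\Lambda^d\to0$ is exact.

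\item[(B3)] \cite{DDS} The endomorphism algebra of the quantum module $V^{\otimes d}\otimes V^{*\otimes d}$ is generated by the braidings of like factors and one contraction.
\end{enumerate}

Let $\gd X$ be the least length of a coresolution of $X$ by modules with good filtrations. It is the largest $i$ with ${\rm Ext}^i(\Delta(\nu),X)\neq0$ for some $\nu$, and it is subadditive for tensor products. Dual Weyl modules are cofree over $t\g[t]$. So $H^\bullet(X)$ is finite-dimensional and vanishes above $\gd X$. Put $|\lambda|=\sum|\lambda_i|$. Put $\epsilon=2$ if $q>r$, and $\epsilon=1$ otherwise.

\begin{Lemma}\label{gd}
We have $\gd\Delta(\lambda)\leq\max(0,|\lambda|-\epsilon)$.
\end{Lemma}
\begin{proof}
The Koszul complex gives $\gd\Gamma^d\leq\max_{1\leq i\leq d}(\gd\Gamma^{d-i}+i-1)\leq d-1$. If $q>r$, its last map splits, since either $\Lambda^d=0$ or the quantum integer $[d]$ is nonzero. The term $i=d$ can then be omitted, so $\gd\Gamma^d\leq d-2$ for $d\geq2$. By (B2), the lemma follows for polynomial $\lambda$. By symmetry it follows for non-positive $\lambda$.

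In the remaining case, $\Delta(\lambda)$ embeds into $\Delta(\lambda^+)\otimes\Delta(\lambda^-)$, where $\lambda^\pm$ are the positive and negative parts of $\lambda$. The cokernel is filtered by $\Delta(\nu)$ with $|\nu|\leq|\lambda|-2$. By induction,
\[
\gd\Delta(\lambda)\leq\max(|\lambda|-2,1).
\]
This suffices unless $|\lambda|=2$ and $q>r$. In that case $[r]\neq0$, so $\Delta(\lambda)$ is a summand of $V\otimes V^*$.
\end{proof}

\subsection{Vanishing and torsion-freeness}
Let $K_\bullet$ be the graded dual of the Chevalley complex of $M$. It is a complex of graded free $R$-modules, and $H_0(K)=\cN$. For $y\in\C^{2d}$, let $\widehat M_y$ be the $y$-eigenspace of $R$ in the degreewise completion of $M$. The full dual of the fibre $K\otimes_R\C_y$ is the Chevalley complex of $\widehat M_y$.

Suppose that the coordinates of $y$ form clusters of equal values, of sizes $d_1,d_2,\dots$. Then $y$ lies on a stratum of codimension $c=\sum(d_i-1)$. By (B1), $\widehat M_y$ is the completion of a sum of modules $\bigotimes_i\Delta(\lambda^i)$ with $|\lambda^i|\leq d_i$. By Lemma~\ref{gd}, the fibre has no homology above degree $c$. If $q>r$ and $c>0$, it has none above degree $c-1$.

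The fibre at $y=0$ has finite-dimensional homology. So $K$ is homotopy equivalent to a bounded complex of finitely generated free modules. Localized at a prime of height $h$, its minimal model has length at most $h$. By induction on $h$, the acyclicity lemma \cite{PS} shows that $H_i(K)=0$ for $i>0$. This proves (1).

If $q>r$ and $h>0$, the length is at most $h-1$. By the Auslander--Buchsbaum formula, $\cN$ has positive depth at every nonzero prime. Thus $\cN$ is torsion-free.

\subsection{Generation}
Let $q>r$. It remains to show that $\cN'$ has rank zero. For distinct $y_j$, the module $\widehat M_y$ is the completion of an object $X_y\cong V^{\otimes d}\otimes V^{*\otimes d}$. The dual of the fibre of $\cN$ is $\cV_y=\Hom(\mathbf1,X_y)$. On a dense open set, the annihilator of $\cN'$ is a subbundle $\cV'\subset\cV$. Its fibres consist of the vectors lying in the completion of $\cQ$.

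The $\widehat M_y$ are generated by the sections $B(y_1)\cdots C(y_{2d})|0\rangle$. Evaluating on these sections shows that
\[
\sum_jy_j^{i+1}\frac\partial{\partial y_j}-(L_i-L^{\rm S}_i)
\]
is, up to a scalar function, the covariant derivative of (B1) along $\sum_jy_j^{i+1}\partial/\partial y_j$. The $L_i$ preserve $\cQ$, and the $L^{\rm S}_i$ kill it. So $\cV'$ is flat. It is also $S_d\times S_d$-equivariant.

Hence $\cV'_y$ is stable under the braidings of like factors and under the double braiding of $V\otimes V^*$. As $q>r$, the double braiding separates the trivial summand of $V\otimes V^*$ from its complement. So the contraction is a polynomial in it. By (B3), $\cV'_y$ is a module over ${\rm End}(X_y)$.

By \eqref{support}, for generic $y$ some $s\in\cV'_y$ has $\pr(s)\neq0$. A $\g$-invariant functional on $X_y/t^{-1}\g[t^{-1}]X_y$ is the same as a morphism from $X_y$ to the contragredient of $\mathbf1$, which is $\mathbf1$. So $s$ has a left inverse, and ${\rm End}(X_y)s=\cV_y$. Therefore $\cV'=\cV$, and $\cN'=0$.\qed

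\section{The proof of Lemma~\ref{jets}}

We count points over $O=\mathbb F_\nu[t]/(t^e)$. Choose $A$ and $B$ uniformly at random over $O$, and put $n'=n(l-1)$. Let $b_1,\dots,b_n$ be the columns of $B$, and put $b_{i+n}=Ab_i$. Let $K_i$ be the span of $b_1,\dots,b_i$, and let $e-\delta_i$ be the length of $K_i/K_{i-1}$. Put $\delta_i=0$ for $i\leq0$. The ring $O$ is self-injective. So a random $C$ kills $K_{n'}$ with probability
\[
|K_{n'}|^{-n}=\nu^{-enn'}\,\nu^{\,n\sum_{i\leq n'}\delta_i}.
\]

Fixing $b_1,\dots,b_{i-1}$ prescribes $A$ exactly on $K_{i-n-1}$. By self-injectivity, $b_i$ is then uniform on a coset of $t^{\delta_{i-n}}O^N$. Put $a_i=\max(0,\delta_i-\delta_{i-n})$. For $a>0$, the event $a_i\geq a$ means that $t^{e-\delta_{i-n}-a}b_i\in K_{i-1}$. The module $O^N/K_{i-1}$ surjects onto $O^{N-i+1}$. So this event has conditional probability at most $\nu^{-a(N-i+1)}$. On the other hand, since $N\geq nl$,
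\[
n\sum_{i\leq n'}\delta_i\leq\sum_{i\leq n'}a_i\,n\Big\lceil\frac{n'-i+1}n\Big\rceil\leq\sum_{i\leq n'}a_i(N-i).
\]
Hence the expectation of $\nu^{n\sum\delta_i}$ is at most $(1-\nu^{-1})^{-n'}$.

Let $D$ be the expected dimension of the jet scheme. We have shown that it has at most $(1-\nu^{-1})^{-n'}\nu^D$ points over $\mathbb F_\nu$. Every component has dimension at least $D$. By the Lang--Weil estimate, the scheme is geometrically irreducible of dimension $D$ in every positive characteristic, and hence over $\C$. So it is a complete intersection. It is smooth wherever $b_1,\dots,b_{n'}$ are independent modulo $t$, and therefore it is reduced.\qed

\end{document}
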